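\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Pr}{\mathbb{P}}
\title{The worst case for matchings and loose cycles\\ in randomly perturbed hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Krivelevich, Kwan and Sudakov proved that linearly many random edges create a perfect matching, or a loose Hamilton cycle, in any $k$-uniform hypergraph with linear minimum $(k-1)$-degree. We prove the optimal form of their theorem. Among dense hypergraphs with minimum $(k-1)$-degree $d$, the one consisting of all edges that meet a fixed set of $d$ vertices is, up to an error of $o(1)$, the least likely to gain either structure. This holds for every random perturbation that is invariant under relabelling the vertices. It locates the number of random edges needed to within order $\sqrt n$, in terms of the random hypergraph alone. For perfect matchings we also give an equation for the optimal constant, and solve it for a range of densities.
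\end{abstract}

\section{Introduction and Results}

By Dirac's theorem \cite{Dir52}, minimum degree $n/2$ forces a Hamilton cycle in a graph on $n\ge3$ vertices, and unbalanced complete bipartite graphs show that no smaller bound does. Bohman, Frieze and Martin \cite{BFM03} found that a little randomness destroys all such examples. For fixed $\alpha>0$, a graph with minimum degree $\alpha n$ becomes Hamiltonian once $O(n)$ random edges are added. This holds \emph{asymptotically almost surely} (a.a.s.), that is, with probability tending to 1 as $n\to\infty$.

Krivelevich, Kwan and Sudakov \cite{KKS16} extended this to $k$-uniform hypergraphs, or \emph{$k$-graphs}. Throughout, $k\ge3$ is fixed and $n$ is the number of vertices. The \emph{minimum $(k-1)$-degree} $\delta_{k-1}(H)$ is the least number of edges containing a set of $k-1$ vertices. In a \emph{loose cycle} the edges are cyclically ordered, consecutive edges share exactly one vertex, and all other pairs of edges are disjoint. \emph{Loose paths} are defined likewise. Write $\HH_k(n,m)$ for the uniform distribution on $k$-graphs with vertex set $[n]$ and $m$ edges. The main theorem of \cite{KKS16} gives a constant $c$, depending on $k$ and $\alpha$, with the following property. If $\delta_{k-1}(H)\ge\alpha n$ and $R\in\HH_k(n,cn)$, then a.a.s.\ $H\cup R$ has a perfect matching when $k\mid n$, and a loose Hamilton cycle when $(k-1)\mid n$.

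McDowell and Mycroft \cite{MM18} treated cycles with larger overlaps. The hypothesis was weakened to a condition on vertex degrees by Han and Zhao \cite{HZ20} for cycles, and by Chang, Han, Kohayakawa, Morris and Mota \cite{CHKMM22} for matchings. These results do not determine the best constant $c$ for any $\alpha$ at which linearly many edges are needed. For graphs, sharp thresholds were found by Espuny D\'iaz and Razafindravola \cite{ER24} when $\alpha\to1/2$, and by Ma and Yan \cite{MY26} when $\alpha\to0$. In \cite{ER24} it is also proposed that complete bipartite graphs determine the sharp threshold for every fixed $\alpha$.

Our main result is a strong form of the corresponding statement for hypergraphs. The \emph{space barrier} $S_d$ is the $k$-graph on $[n]$ consisting of all $k$-sets that meet $[d]$. It has minimum $(k-1)$-degree $d$. Call a random $k$-graph on $[n]$ \emph{exchangeable} if its distribution is invariant under permutations of $[n]$. Examples are $\HH_k(n,m)$ for any $m$, random regular hypergraphs, and a random copy of any given $k$-graph.

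\begin{thm}\label{thm:main}
Let $H$ be a $k$-graph on $[n]$ with $\delta_{k-1}(H)\ge d\ge n^{1-1/(400k)}$, and let $R$ be an exchangeable random $k$-graph on $[n]$.
\begin{enumerate}[label=(\alph*)]
\item If $k\mid n$ and $n/k-d\to\infty$, then
\[
\Pr(H\cup R\text{ has a perfect matching})\ge\Pr(S_d\cup R\text{ has one})-o(1).
\]
\item If $(k-1)\mid n$, then
\[
\Pr(H\cup R\text{ has a loose Hamilton cycle})\ge\Pr(S_d\cup R\text{ has one})-o(1).
\]
\end{enumerate}
\end{thm}

The theorem is tight, since we may take $H=S_d$. We prove it in Sections \ref{sec:template}--\ref{sec:close}. The main idea is that every $H$ has a set of about $d$ vertices which can do the work of $[d]$ in $S_d$. When $H$ does not resemble $S_d$, we find this set using Brouwer's fixed point theorem.

Theorem \ref{thm:main} turns the worst-case problem into a question about $R$ alone. For perfect matchings put $q=n/k-d$, and let $m^*=m^*(n,d)$ be the least $m$ such that, with probability at least $1/2$, the edges of $\HH_k(n,m)$ avoiding $[d]$ contain a matching with $q$ edges. For loose Hamilton cycles put $q=n/(k-1)-2d$, and ask instead for at most $d$ vertex-disjoint loose paths with $q$ edges in total.

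\begin{thm}\label{thm:window}
For either structure, suppose that $n$ satisfies the divisibility condition, $d=\Omega(n)$ and $q\to\infty$. Then $m^*=\Theta(q)$, and the following hold for $R\in\HH_k(n,m)$.
\begin{enumerate}[label=(\roman*)]
\item If $m=m^*+\omega(\sqrt q)$ and $\delta_{k-1}(H)\ge d$, then a.a.s.\ $H\cup R$ contains the structure.
\item If $m=m^*-\omega(\sqrt q)$, then a.a.s.\ $S_d\cup R$ does not contain it.
\end{enumerate}
If moreover $q=o(n)$, then $m^*=(1+o(1))\,q\,(1-d/n)^{-k}$.
\end{thm}

So for $0<\alpha<1/k$ (matchings) or $0<\alpha<1/(2k-2)$ (cycles), the infimum of the constants allowed in the theorem of \cite{KKS16} is $\limsup m^*(n,\lceil\alpha n\rceil)/n$. For all larger $\alpha$ it is zero. In the case of matchings we can be more explicit. Let $\nu$ denote the matching number.

\begin{thm}\label{thm:constant}
The limit $\mu_k(c)=\lim\E\,\nu(\HH_k(n,\lfloor cn\rfloor))/n$ exists for all $c\ge0$. For perfect matchings and $0<\alpha<1/k$, the ratio $m^*(n,\lceil\alpha n\rceil)/n$ converges to the unique solution $c=c_k(\alpha)$ of
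\[
(1-\alpha)\,\mu_k\big(c(1-\alpha)^{k-1}\big)=\frac1k-\alpha.
\]
If in addition $\alpha\ge1-\frac{k-1}{k+1}e^{1/(k-1)}$, then
\[
c_k(\alpha)=\frac sk\Big(s+\frac k{k-1}\Big)^{k-1},\quad\text{where $s>0$ satisfies}\quad e^s=(1-\alpha)\Big(s+\frac k{k-1}\Big).
\]
\end{thm}

For $k=3$ the last formula covers $0.176\le\alpha<1/3$; for example $c_3(1/4)\approx0.324$. The value of $\mu_k$ behind it was found by Lucibello and Ricci-Tersenghi \cite{LR14}, extending work of Karp and Sipser \cite{KS81}. We prove Theorems \ref{thm:window} and \ref{thm:constant} in Section \ref{sec:number}.

\section{Reduction to a Random Template}\label{sec:template}

First note that the condition $n/k-d\to\infty$ cannot simply be dropped from Theorem \ref{thm:main}(a). Fix a set of odd size $n/2+O(1)$, and take all $k$-sets having an even number of vertices in it. This $k$-graph has minimum $(k-1)$-degree $n/2-O(1)$ and no perfect matching, whereas $S_{n/k}$ has one.

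We prove the two parts of Theorem \ref{thm:main} together, and call them cases (a) and (b). A $k$-graph on $V=[n]$ is \emph{good} if it has the spanning structure in question. Put $D=n/k$ in case (a) and $D=n/(2k-2)$ in case (b). Han and Zhao \cite{HZ15} proved that in case (b), for large $n$, every $H$ with $\delta_{k-1}(H)\ge D$ is good. So we always assume $d<D$. For a $(k-1)$-set $T$, let $N(T)=\{v:T\cup\{v\}\in H\}$. The \emph{link} of $v$ is the family of those $T$ with $v\in N(T)$.

Each loose path will come with a \emph{start} and an \emph{end}, which are distinct vertices of degree one in its first and last edges. We also allow a single vertex as a path; it is its own start and end. For an integer $1\le b\le D$, a \emph{$b$-template} is
\begin{enumerate}[label=(\alph*)]
\item a matching with $D-b$ edges, or
\item a sequence of $b$ vertex-disjoint loose paths with $2(D-b)$ edges in total.
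\end{enumerate}
We equip a template with $(k-1)$-sets called \emph{ports}. In case (a) these are disjoint sets $T_1^+,\dots,T_b^+$ of new vertices. In case (b), $T_i^-$ consists of the start of the $i$th path and $k-2$ new vertices, and $T_i^+$ consists of its end and $k-2$ further new vertices. In both cases the template and its ports have exactly $n-b$ vertices altogether.

\begin{lem}\label{lem:barrier}
Let $G$ be a $k$-graph on $V$ and let $1\le b\le D$. Then $S_b\cup G$ is good if and only if $G-[b]$ contains a $b$-template.
\end{lem}
\begin{proof}
Given a template, form its ports using the remaining vertices outside $[b]$. For each $i\in[b]$ add the edge $T_i^+\cup\{i\}$, and in case (b) also $T_{i+1}^-\cup\{i\}$, with indices modulo $b$. This gives the spanning structure.

Conversely, delete the edges meeting $[b]$ from a spanning structure. In case (a) at least $D-b$ edges remain. In case (b) we are left with at most $b$ disjoint paths having at least $2D-2b$ edges. Remove surplus edges, from the ends of paths in case (b), and add single-vertex paths as needed.
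\end{proof}

The next lemma is our only use of exchangeability. The relabelling argument is taken from \cite{KKS16}.

\begin{lem}\label{lem:reduction}
Let $A\subseteq V$ and $\max\{d,|A|\}\le b\le D$. Suppose that for every $b$-template, if $F$ is a uniformly random copy of it in $V\setminus A$, then $H\cup F$ is good with probability at least $1-\xi$. Then $\Pr(H\cup R\text{ is good})\ge\Pr(S_d\cup R\text{ is good})-\xi$.
\end{lem}
\begin{proof}
By exchangeability and Lemma \ref{lem:barrier}, $R-A$ contains a $b$-template with probability at least $\Pr(S_b\cup R\text{ is good})\ge\Pr(S_d\cup R\text{ is good})$. Now relabel $R$ by an independent uniformly random permutation of $V\setminus A$. This does not change the distribution of $R$, and it turns a chosen template into a uniformly random copy.
\end{proof}

We always embed the ports at random together with $F$. We will often use the bounded differences inequality \cite{McD89} in the following form. Let $X$ be a function of at most $n$ independent variables, or of a uniformly random permutation of at most $n$ points. If changing one variable, or transposing two points, changes $X$ by at most $\Delta$, then
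\begin{equation}\label{eq:conc}
\Pr\big(|X-\E X|>\Delta n^{0.6}\big)\le e^{-\Omega(n^{0.2})}.
\end{equation}
This allows union bounds over polynomially many events.

Finally, let $\eps=\min_{|A|=d}e(H-A)/n^k$, which is small when $H$ resembles $S_d$. It suffices to prove Theorem \ref{thm:main} along a subsequence of any given sequence. Since $(d/n)^{3k}\ge n^{-3/400}$, we may therefore assume that one of the following holds:
\begin{enumerate}[label=(\Roman*)]
\item $D-d=\Omega(n)$ and $\eps\ge n^{-1/100}$;
\item $D-d=o(n)$ and $\eps=\Omega(1)$;
\item $\eps=o\big((d/n)^{3k}\big)$.
\end{enumerate}

\section{Hypergraphs Far from the Space Barrier}\label{sec:far}

We would like a $d$-set $A$ such that $d$ random ports outside $A$ can be matched into $A$ by edges of $H$. Imagine that each port $T$ asks for a uniformly random vertex of $N(T)$. Supply will meet demand if each vertex is put in $A$ with probability equal to the expected number of requests for it. The degree condition guarantees that this number is at most 1. The definition is circular, because the ports must avoid $A$, and this is why we need a fixed point.

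Let $L=\lfloor n^{1/20}\rfloor$ and $s=\lfloor d/L\rfloor$, and note that $n^{0.99}\le d\le n/3$.

\begin{lem}\label{lem:fixed}
There is a partition $V=A\cup B$ with $|A|=d$, and there are disjoint sets $A_1,\dots,A_L\subseteq A$ of size $s+O(s/L)$, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item Every $(k-1)$-set $T\subseteq V$ has $|N(T)\cap B|\ge\eps d/2-O(n^{0.6})$.
\item Let $\ell\in[L]$, and let $T_1,\dots,T_s$ be a uniformly random sequence of disjoint $(k-1)$-subsets of $B$. With probability $1-n^{-\omega(1)}$, all but $O(s/L)$ of the $T_i$ can be matched to distinct vertices $v_i\in N(T_i)\cap A_\ell$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $p(T,v)=1/|N(T)|$ if $v\in N(T)$, and $p(T,v)=0$ otherwise. Consider the polytope $K=\{a\in[0,1]^V:\sum_va_v=d\}$. For $a\in K$ put $w(T)=\prod_{u\in T}(1-a_u)$ and $Z=\sum_Tw(T)$, where $T$ runs over all $(k-1)$-sets. Summing over the elements of $T$ one at a time gives $(n-d-k)^{k-1}\le(k-1)!\,Z\le(n-d)^{k-1}$, so $Z=(1+O(1/n))\binom{n-d}{k-1}$. Since $p(T,v)\le1/d$ and $\sum_vp(T,v)=1$, the right-hand side of
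\begin{equation}\label{eq:fixed}
a_v=\frac dZ\sum_Tw(T)\,p(T,v)\qquad(v\in V)
\end{equation}
defines a continuous map from $K$ to itself. By Brouwer's theorem some $a\in K$ satisfies \eqref{eq:fixed}.

Independently for each vertex $v$, give $v$ each of the labels $1,\dots,L$ with probability $a_v/L$, and no label with the remaining probability $1-a_v$. Let $A$ be the set of labelled vertices and $B=V\setminus A$, so that $\Pr(T\subseteq B)=w(T)$. Call $v$ \emph{heavy} if $a_v\ge n^{-1/10}$, and let $A_\ell$ consist of the heavy vertices with label $\ell$. For heavy $v$ put $x(T,v)=Lp(T,v)/a_v\le n^{-0.8}$. Writing $t=\sum_va_v(1-a_v)$, we claim that for all $\ell$, all $T$ and all heavy $v$,
\begin{align*}
\E|A|&=d,&\E|A_\ell|&=\big(d-O(n^{0.9})\big)/L,\\
\E\sum_{u\in A_\ell}x(T,u)&\le1,&\E\sum_{T'\subseteq B}x(T',v)&=ZL/d,\\
\E|N(T)\cap B|&\ge t/2,&\E\,e(H[B])&\le n^kt/d.
\end{align*}
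The first three statements are immediate, and the fourth is \eqref{eq:fixed}. For the fifth, $|N(T)|\ge d$ gives $\sum_{u\in N(T)}(1-a_u)\ge\sum_{u\notin N(T)}a_u$, and these two sums add up to at least $t$. For the sixth we use \eqref{eq:fixed} again:
\[
\E\,e(H[B])\le\sum_Tw(T)\sum_{u\in N(T)}(1-a_u)\le n\sum_u(1-a_u)\sum_Tw(T)p(T,u)=\frac{nZt}d.
\]

Apply \eqref{eq:conc} to these six kinds of variables, with $\Delta$ equal to $1$, $1$, $n^{-0.8}$, $n^{k-2.8}$, $1$ and $n^{k-1}$ respectively. Fix an outcome in which each is within $\Delta n^{0.6}$ of its mean. Then add or remove at most $n^{0.6}$ labels to make $|A|=d$, which at most doubles these error bounds. The sets $A_\ell$ have the required size. Also $\eps n^k\le e(H[B])\le n^kt/d+2n^{k-0.4}$, so $t\ge\eps d-2n^{0.6}$, and (i) follows.

For (ii), the average of $x(T,v)$ over the $(k-1)$-sets $T\subseteq B$ is $L/d+O(n^{-1.2})$ for each heavy $v$. So by \eqref{eq:conc}, with probability $1-n^{-\omega(1)}$ we have $\sum_ix(T_i,v)=1+O(n^{-0.2})$ for all $v\in A_\ell$. We also know that $\sum_{v\in A_\ell}x(T_i,v)\le1+O(n^{-0.2})$ for all $i$. Regard $x$ as a weighting of the bipartite graph which joins $T_i$ to $N(T_i)\cap A_\ell$. The total weight is $s+O(s/L)$, and the weight at each vertex is at most $1+O(1/L)$. Hence every vertex cover has size at least $s-O(s/L)$, and K\"onig's theorem gives the matching.
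\end{proof}

Part (ii) will give a spanning structure with few edges missing; the layers $A_\ell$ prevent short cycles from forming. Part (i) will let us repair each missing edge by trading one of its vertices with an edge of $F$. This kind of exchange goes back to the absorbing argument of R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS09}.

\begin{proof}[Proof of Theorem \ref{thm:main} under (I)]
Take $A$ from Lemma \ref{lem:fixed}, and let $F$ be a random copy of a $d$-template in $B$. By Lemma \ref{lem:reduction} it suffices to show that a.a.s.\ $H\cup F$ is good. Fix disjoint sets $I_1,\dots,I_L\subseteq[d]$ of size $s$. A.a.s., for every $\ell$, all but $O(s/L)$ of the ports $T_i^+$ with $i\in I_\ell$ can be matched into $A_\ell$. In case (a), pair the remaining ports with the remaining vertices of $A$ arbitrarily.

In case (b), a.a.s.\ we can also match all but $O(s/L)$ of the ports $T_j^-$ with $j\in I_{\ell+1}$ into $A_\ell$, for every $\ell<L$. A vertex matched to both $T_i^+$ and $T_j^-$ joins the $i$th path to the $j$th by two edges of $H$. There are $d-O(s+L)$ such joins. They create no cycle, as each goes from some $I_\ell$ to $I_{\ell+1}$. Use the remaining ports and vertices of $A$ to join the resulting paths into one cycle.

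In either case we obtain a perfect matching or loose Hamilton cycle $C\supseteq F$ of the complete $k$-graph, with only $O(n^{0.95})$ edges outside $H\cup F$.

Before embedding the template, mark in each of its edges $e$ a vertex $z_e$ that lies in no other edge and is not a start or end. This is possible as $k\ge3$, and $z_e$ has degree one in $C$. For a $(k-1)$-set $T$ and a vertex $z$, say that $e\in F$ \emph{suits} $(T,z)$ if
\[
T\cup\{z_e\}\in H\quad\text{and}\quad(e\setminus\{z_e\})\cup\{z\}\in H.
\]
Let $\beta=n^{-0.02}/3$. By Lemma \ref{lem:fixed}(i), every $(k-1)$-set has at least $\beta n$ neighbours in $B$. Consequently the link of every vertex contains $\Omega(\beta n^{k-1})$ subsets of $B$, and each edge of $F$ suits $(T,z)$ with probability $\Omega(\beta^2)$. Since $F$ has $\Omega(n)$ edges, \eqref{eq:conc} shows that a.a.s.\ every pair $(T,z)$ is suited by $\Omega(n^{0.96})$ edges.

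For each edge $f$ of $C$ outside $H\cup F$, choose $z\in f$ of degree one in $C$, and an edge $e\in F$ that suits $(f\setminus\{z\},z)$. We can take these edges $e$ to be distinct. Exchanging the positions of $z$ and $z_e$ in $C$ turns both $f$ and $e$ into edges of $H$, and changes no other edge. After all the exchanges, $C\subseteq H\cup F$.
\end{proof}

Under (II) the template has too few edges for this argument, but then known stability results apply to $H$ itself.

\begin{lem}[Han \cite{Han15}; Han and Zhao \cite{HZ15}]\label{lem:known}
For every $\eps_0>0$ there is $\gamma>0$ such that the following holds for large $n$. Let $G$ be an $n$-vertex $k$-graph with $\delta_{k-1}(G)\ge D-\gamma n$, in which every set of $\lfloor n-D\rfloor$ vertices spans more than $\eps_0n^k$ edges.
\begin{enumerate}[label=(\alph*)]
\item If $D=n/k$ and $k\nmid n$, then $G$ has a matching with $\lfloor n/k\rfloor$ edges.
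\item If $D=n/(2k-2)$ and $(k-1)\mid n$, then $G$ has a loose Hamilton cycle.
\end{enumerate}
\end{lem}

These are the ``nonextremal cases'' of the two papers. In (a), Han only needs to exclude independent sets of size $(1-5k\gamma)(n-D)$, which our hypothesis does for small $\gamma$.

\begin{proof}[Proof of Theorem \ref{thm:main} under (II)]
In case (b), $H$ is good by Lemma \ref{lem:known}. In case (a), fix a sufficiently small constant $\gamma'>0$ and choose $\lfloor\gamma'n\rfloor$ random disjoint $k$-sets $e$, each with a random marked vertex $z_e$. Since $d=\Omega(n)$, for every vertex $u$ the probability that both $e$ and $(e\setminus\{z_e\})\cup\{u\}$ are edges of $H$ is $\Omega(1)$. So by \eqref{eq:conc} there is a matching $M\subseteq H$ with at most $\gamma'n$ edges that contains $\Omega(n)$ such edges $e$ for every $u$.

Delete $V(M)$ and one more vertex, and apply Lemma \ref{lem:known}(a) to the rest. This extends $M$ to a matching of $H$ that misses exactly $k$ vertices $u_1,\dots,u_k$. Each $u_i$ can take the place of $\Omega(n)$ marked vertices, so there are $\Omega(n^k)$ sets of $k$ marked vertices whose addition as an edge would make $H$ good. A uniformly random matching in $V$ with $D-d\to\infty$ edges a.a.s.\ contains one of them. Now apply Lemma \ref{lem:reduction} with $A=\emptyset$ and $b=d$.
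\end{proof}

\section{Hypergraphs Close to the Space Barrier}\label{sec:close}

In this section we assume (III). Put $\eta=\max\{\eps,n^{-1/100}\}^{1/3}$, so that
\[
\eps\le\eta^3,\qquad\eta\ge n^{-1/300},\qquad\eta=o\big((d/n)^k\big).
\]
As is usual in such arguments (see \cite{Han15,HZ15}), we first classify the vertices by their degrees into a sparse set. Given a partition $V=A\cup B$, a $k$-set is \emph{crossing} if it has exactly one vertex in $A$.

\begin{lem}\label{lem:partition}
There is a partition $V=A\cup B$ and a set $X\subseteq A$, with $|A|=d+O(\eta^2n)$ and $|X|=O(\eta^2n)$, such that:
\begin{enumerate}[label=(\roman*)]
\item the link of each vertex of $A$ contains at least $\eta n^{k-1}/2$ subsets of $B$;
\item every vertex has degree at most $2\eta n^{k-1}$ in $H[B]$;
\item every vertex outside $X$ lies in $O(\eta n^{k-1})$ crossing sets that are not edges of $H$.
\end{enumerate}
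\end{lem}
\begin{proof}
Take a partition $V=A_0\cup B_0$ with $|A_0|=d$ and $e(H[B_0])\le\eta^3n^k$. Let $A$ be the set of vertices whose links contain at least $\eta n^{k-1}$ subsets of $B_0$. Then $|A\cap B_0|\le k\eta^2n$.

Each $(k-1)$-set $T\subseteq B_0$ has $|A_0\setminus N(T)|\le|N(T)\cap B_0|$, and the sum of the right-hand sides is at most $k\eta^3n^k$. So all but at most $k\eta^2n$ vertices of $A_0$ have links that omit at most $\eta n^{k-1}$ of these sets $T$. Such vertices lie in $A$; let $X$ be the rest of $A$. The size bounds follow. Replacing $B_0$ by $B=V\setminus A$ changes each link count by $O(\eta^2n^{k-1})$. This gives (i), (ii), and (iii) for $A\setminus X$. To get (iii) for $v\in B$, sum the inequality $|A\setminus N(T)|\le|A|-d+|N(T)\cap B|$ over the $(k-1)$-sets $T$ with $v\in T\subseteq B$, and use (ii).
\end{proof}

Next we show that it is enough to find a template that covers $X$.

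\begin{lem}\label{lem:finish}
Let $Y\subseteq A\setminus X$ have size $h$, where $d/2\le h\le D$. Let $Q$ be an $h$-template in $V\setminus Y$ that covers $A\setminus Y$, and in case (b) suppose that its starts and ends lie in $B$. Then $H\cup Q$ is good, for large $n$.
\end{lem}
\begin{proof}
We use the local lemma for permutations, following \cite{ES91,LS07}. Consider the following classes of \emph{objects}: the vertices of $Y$, the vertices outside $Y\cup V(Q)$, and in case (b) the paths of $Q$. Each class has at least $h$ members. The construction in Lemma \ref{lem:barrier}, with $Y$ in place of $[b]$, puts the objects into \emph{positions} and adds new edges to complete $Q$. Each new edge is a crossing set avoiding $X$, determined by the objects in $k$ positions. Each position is involved in at most two new edges.

Assign the objects of each class to its positions uniformly at random. For each new edge, and each assignment to its $k$ positions that does not give an edge of $H$, we have a \emph{bad event} that this assignment occurs. Each bad event has probability $O(d^{-k})$. By Lemma \ref{lem:partition}(iii), each position and each object is involved in $O(\eta n^k)$ bad events. Call two bad events \emph{adjacent} if they share a position or an object.

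Let the bad event $E$ assign objects $o_1,\dots,o_k$ to certain positions, and let $\mathcal N$ be the event that none of some collection of bad events not adjacent to $E$ occurs. Let $E'$ be any possible assignment $o'_1,\dots,o'_k$ to the same positions. Choose a class-preserving permutation of the objects that sends each $o_i$ to $o'_i$ and fixes all objects outside these two lists. Applied to an outcome in $E$, it can change the object in another position only to one of the $o_i$. So it maps $E\cap\mathcal N$ injectively into $E'\cap\mathcal N$. Summing over $E'$ gives $\Pr(E\cap\mathcal N)\le\Pr(E)\Pr(\mathcal N)$.

Under this condition, the lopsided local lemma \cite{ES91} says that all bad events can be avoided if their largest probability, multiplied by the largest number of events adjacent to one of them, is at most $1/4$. Here the product is $O(\eta n^k/d^k)=o(1)$.
\end{proof}

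If $A$ has more than $d$ vertices, we can use a smaller template. If it has fewer, the degree condition forces enough edges inside $B$ to make up the difference.

\begin{proof}[Proof of Theorem \ref{thm:main} under (III)]
\emph{Suppose first that $|A|\le D$.} Let $b=\max\{d,|A|\}$ and $r=b-|A|=O(\eta^2n)$, and let $F$ be a random copy of a $b$-template in $B$. Call an index $i\in[b]$, and the corresponding path, \emph{early} if $i\le b/2$ and \emph{late} otherwise. In case (a), call an edge of $H[B]$ \emph{usable} if it is disjoint from $F$. In case (b), call it usable if it consists of the end of an early path, the start of a late path, and $k-2$ vertices outside $F$.

We claim that a.a.s.\ there are $2r$ disjoint usable edges. If $r>0$ then $\delta_{k-1}(H[B])\ge r$, so $H[B]$ has $\Omega(rn^{k-1})$ edges. By Lemma \ref{lem:partition}(ii) it has a matching with $\Omega(r/\eta)$ edges. Each edge of this matching is usable with the same probability $\rho=\Omega((d/n)^k)$, and any two are both usable with probability at most $(1+o(1))\rho^2$. Since $\rho/\eta\to\infty$, the claim follows from Chebyshev's inequality.

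By Lemma \ref{lem:partition}(i) and \eqref{eq:conc}, a.a.s.\ the link of every $v\in X$ contains $\Omega(\eta d)$ ports $T_i^+$ with $i$ early, and in case (b) also $\Omega(\eta d)$ ports $T_j^-$ with $j$ late. Ports of these two kinds are pairwise disjoint.

Add to $F$ a set of disjoint usable edges: $r$ of them in case (a), and $2r$ in case (b). Then for each $v\in X$ in turn add an edge $T_i^+\cup\{v\}\in H$ with $i$ early, and in case (b) also an edge $T_j^-\cup\{v\}\in H$ with $j$ late. We can choose these ports to avoid all previously added edges, which meet only $O(\eta^2n)=o(\eta d)$ ports.

Let $h=|A\setminus X|=b-r-|X|$. In case (a) we now have a matching with $D-h$ edges. In case (b) we have joined $2r+|X|$ disjoint pairs of paths, giving $h-r$ paths with $2(D-h)$ edges, and we add $r$ unused vertices of $B$ as paths. Either way Lemma \ref{lem:finish} applies with $Y=A\setminus X$. So $H\cup F$ is a.a.s.\ good, and we are done by Lemma \ref{lem:reduction}.

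\emph{Now suppose that $|A|>D$.} Put $r=|A|-D=O(\eta^2n)$. We will choose $O(\eta^2n)$ edges greedily. By Lemma \ref{lem:partition}(i), at every stage each vertex of $A$ forms an edge of $H$ with some $k-1$ unused vertices of $B$.

In case (b), make each vertex of $X$ the common vertex of a two-edge path. Put $2r$ further vertices of $A$ into one-edge paths, each with its start and end in $B$ (note that $2r$ is an integer). The set $Y$ of uncovered vertices of $A$ has size $h=D-r-|X|$, and our paths have $2|X|+2r=2(D-h)$ edges. Adding single vertices of $B$ gives an $h$-template, so $H$ is good by Lemma \ref{lem:finish}.

In case (a), we apply Lemma \ref{lem:reduction} with $b=d$ to a $d$-subset of $A$. Since $|A|-d=o(n)$, the first edge $f$ of the random template $F$ a.a.s.\ lies in $B$. By the degree condition, any unused $(k-1)$-set with two vertices in $A$ extends to an edge $e$ on unused vertices, with $|e\cap A|\in\{2,3\}$. Choose disjoint edges of this kind, avoiding $f$, until $\sum_e(|e\cap A|-1)$ is $r$ or $r+1$. In the latter case add $f$, which reduces the sum to $r$. Then cover the rest of $X$ by crossing edges. The resulting matching $Q$ leaves exactly $|A|-|Q|-r=D-|Q|$ vertices of $A$ uncovered, so $H\cup F$ is good by Lemma \ref{lem:finish}.
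\end{proof}

\section{The Number of Random Edges}\label{sec:number}

It remains to study the space barrier under uniformly random perturbation.

\begin{proof}[Proof of Theorem \ref{thm:window}]
Choose independent uniformly random $k$-sets one at a time. A.a.s.\ there are no repetitions among the first $O(n)$, so in this range we may use them in place of $\HH_k(n,m)$. Consider those of the first $m$ that avoid $[d]$. Let $X_m$ be the largest $j\le q$ such that they contain a matching with $j$ edges in case (a), or $d$ disjoint paths in $V\setminus[d]$ with $j$ edges in case (b). Let $\tau$ be the first $m$ with $X_m=q$. By Theorem \ref{thm:main} and Lemma \ref{lem:barrier}, we only need to locate $\tau$.

If $X_m<q$, an optimal configuration leaves $\Omega(n)$ vertices outside $[d]$ uncovered, and in case (b) it has $d=\Omega(n)$ ends. So the next edge extends it with probability at least some constant $p>0$. Hence $\tau\ge q$ and $\E\tau\le q/p$, which gives $m^*=\Theta(q)$.

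Changing one edge changes $X_m$ by $O(1)$. Indeed, in case (b), deleting an edge leaves $d+1$ paths, and we may discard the shortest, which has at most $q/d=O(1)$ edges. So $\operatorname{Var}X_m=O(m)$ by the Efron--Stein inequality. As $\Pr(X_{m^*}=q)\ge1/3$, we get $q-\E X_{m^*}=O(\sqrt q)$. Therefore $\E\max\{\tau-m^*,0\}\le(q-\E X_{m^*})/p=O(\sqrt q)$, and Markov's inequality gives (i). For $m<m^*$ we have $\Pr(X_m<q)\ge1/3$, so $\E X_{m+1}\ge\E X_m+p/3$. Thus $\E X_m\le q-p(m^*-m)/3$, and Chebyshev's inequality gives (ii).

Finally let $q=o(n)$ and $m=\Theta(q)$. A.a.s.\ $(1+o(1))m(1-d/n)^k$ edges avoid $[d]$, and only $o(q)$ edges meet another edge. This gives the last assertion.
\end{proof}

To show that $\mu_k$ exists we use the interpolation method, in the form developed by Bayati, Gamarnik and Tetali \cite{BGT13} and Salez \cite{Sal16}. The required concavity appears when we interpolate over vertices instead of edges.

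\begin{lem}\label{lem:limit}
The limit $\mu_k(c)$ exists for every $c\ge0$.
\end{lem}
\begin{proof}
Give each of $m$ edges $k$ \emph{slots}, and attach each slot to an independent uniformly random vertex. Below we also allow unattached slots. A matching may only use edges attached to $k$ distinct vertices. Let $f(n,m)$ be the expected matching number. For $m=O(n)$ there are $O(1)$ degenerate or repeated edges in expectation, so $f(n,m)=\E\,\nu(\HH_k(n,m))+O(1)$. We have
\begin{equation}\label{eq:cover}
\nu=\max_J\big(|V(J)|-(k-1)|J|\big),
\end{equation}
where $J$ runs over all sets of edges. Indeed, if the edges of $J$ are added one by one, the expression only increases, by 1, at edges that bring $k$ new vertices, and these form a matching.

Let $n=n_1+n_2$ with $n_1,n_2\ge n/3$. We claim that
\begin{equation}\label{eq:super}
f(n,m_1+m_2)\ge f(n_1,m_1)+f(n_2,m_2)-O(n^{2/3}).
\end{equation}
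Put $m_i$ edges on \emph{side} $i$, and let $n'=n-\lceil n^{2/3}\rceil$. Take $\ell_i$ vertices of kind $i$, for $i=1,2$, and $n'-\ell_1-\ell_2$ vertices of kind 0. A slot on side $i$ chooses each vertex of kind 0 with probability $1/n$, chooses each vertex of kind $i$ with probability $1/n_i$, and is unattached with the remaining probability $\sigma_i$. Let $g(\ell_1,\ell_2)$ be the expected matching number in this model.

Suppose that $\ell_1+\ell_2<n'$ and $\sigma_1,\sigma_2\ge n^{-1/3}/2$. Remove a vertex of kind 0, expose the rest, and put $\sigma'_i=\sigma_i+1/n$. If the vertex is returned with kind 0, it takes each unattached slot on each side $i$ independently with probability $1/(n\sigma_i')$. If it is returned with kind $i$, it takes only slots on side $i$, each with probability $1/(n_i\sigma_i')$. These probabilities are $O(n^{-2/3})$. By \eqref{eq:cover}, $\nu$ increases, by 1, exactly when the vertex takes a slot of an edge in some maximizing $J$. Let $w_i$ be the number of such unattached slots on side $i$, and let $x_i=w_i/(n_i\sigma_i')$. Up to $O(n^{-2/3})$, the expected increase is $1-e^{-(n_1x_1+n_2x_2)/n}$ for kind 0 and $1-e^{-x_i}$ for kind $i$. By concavity,
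\[
g(\ell_1,\ell_2)\ge\frac{n_1}ng(\ell_1+1,\ell_2)+\frac{n_2}ng(\ell_1,\ell_2+1)-O(n^{-2/3}).
\]

Run a random walk from $(0,0)$ that increases $\ell_i$ with probability $n_i/n$. Stop after $n'$ steps, or earlier if some $\sigma_i<n^{-1/3}/2$. Each $\sigma_i$ starts at $n^{-1/3}$ or more, and has independent increments of mean zero and size $O(1/n)$. So we stop early with probability $n^{-\omega(1)}$. Otherwise we reach the disjoint union of the two smaller models with $n-n'$ vertices deleted. Since $g(0,0)\le f(n,m_1+m_2)$, summing the last inequality along the walk proves \eqref{eq:super}.

A theorem of de Bruijn and Erd\H os \cite{dBE52} says that $a_n/n$ converges if $a_n=O(n)$ and $a_{n_1+n_2}\ge a_{n_1}+a_{n_2}-O((n_1+n_2)^{2/3})$ whenever $n_1/2\le n_2\le2n_1$. Apply it to $a_n=f(n,\lfloor cn\rfloor)$.
\end{proof}

The next formula is due to Lucibello and Ricci-Tersenghi \cite{LR14}. We include a short proof.

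\begin{lem}\label{lem:formula}
If $0\le s\le1/(k-1)$ and $c=se^{(k-1)s}/k$, then $\mu_k(c)=1-e^{-s}\big(1+\frac{k-1}ks\big)$.
\end{lem}
\begin{proof}
Call a vertex, or a set of vertices, \emph{avoidable} in $G$ if some maximum matching misses it. A set $\{v_1,\dots,v_j\}$ is avoidable if and only if each $v_i$ is avoidable in $G-\{v_1,\dots,v_{i-1}\}$. A vertex $v$ is avoidable if and only if there is no edge $e\ni v$ with $e\setminus\{v\}$ avoidable in $G-v$. Suppose that the ball of radius $h+1$ around $v$ is a hypertree. Then these two rules compute the status of $v$ from some truth values at depth $h$: a vertex is true exactly when none of its child edges has $k-1$ true children. By monotonicity, the result lies between those given by the two constant assignments at depth $h$.

In $\HH_k(n,\lfloor cn\rfloor)$, the balls around $k$ random vertices converge to disjoint independent hypertrees in which each vertex has a Poisson number of child edges, with mean $kc$. Under the two constant assignments the root is true with probabilities $\phi^h(0)$ and $\phi^h(1)$, where $\phi(u)=\exp(-kcu^{k-1})$. In the variable $y=u^{k-1}$ this map is $y\mapsto e^{-\lambda y}$ with $\lambda=k(k-1)c$, and its second iterate has derivative in $[0,\lambda/e]$. If $s<1/(k-1)$ then $\lambda<e$, so both probabilities tend to the fixed point $u=e^{-s}$ as $h\to\infty$.

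A new edge increases $\nu$ exactly when its vertex set is avoidable, and for a random edge this has probability $e^{-ks}+o(1)$. By bounded convergence, $\mu_k(c)=\frac1k\int_0^se^{-z}(1+(k-1)z)\,dz$, which is the stated value.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:constant}]
A new random edge increases $\nu$ by at most 1, and does so with probability at least $(1-k\nu/n)^k-o(1)$. So $\mu_k$ is continuous, is strictly increasing while it is below $1/k$, and tends to $1/k$. As $\mu_k(0)=0$, the equation for $c_k(\alpha)$ has a unique solution.

Let $d=\lceil\alpha n\rceil$ and $R\in\HH_k(n,\lfloor cn\rfloor)$. Then $R-[d]$ a.a.s.\ has $(c(1-\alpha)^k+o(1))n$ edges, and it is uniformly distributed given their number. By Lemma \ref{lem:limit} and bounded differences, a.a.s.
\[
\nu(R-[d])=(1-\alpha)\,\mu_k\big(c(1-\alpha)^{k-1}\big)\,n+o(n).
\]
Comparing this with $q=(1/k-\alpha)n+O(1)$ shows that $m^*/n\to c_k(\alpha)$.

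If $c(1-\alpha)^{k-1}=se^{(k-1)s}/k$ with $0\le s\le1/(k-1)$, then Lemma \ref{lem:formula} turns the equation for $c_k(\alpha)$ into $1-\alpha=e^s/(s+\frac k{k-1})$. The right-hand side is increasing for $s\ge0$. It equals $1-1/k$ at $s=0$, and $\frac{k-1}{k+1}e^{1/(k-1)}$ at $s=1/(k-1)$. Substituting for $1-\alpha$ gives the formula for $c_k(\alpha)$.
\end{proof}

\section{Concluding Remarks}

We have shown that the space barrier is the worst case for both parts of the theorem of \cite{KKS16}. In view of \cite{CHKMM22,HZ20}, one might hope to assume only that the minimum vertex degree $\delta_1(H)$ is at least $\delta_1(S_d)$. The following example shows that Theorem \ref{thm:main}(a) then fails.

Let $k=3$, let $\alpha>0$ be a small constant and let $d=\alpha n$ (we ignore rounding). Take $N=(1-\alpha)n/3$ disjoint pairs, a set $Z$ of $(1-\alpha)N$ further vertices, and a set $I$ of $(4\alpha-\alpha^2)n/3$ isolated vertices. Make each pair an edge with each vertex of $Z$, and let $R$ be a random copy of this 3-graph. A.a.s.\ $\nu(R-[d])=(1-\alpha)^3n/3+o(n)>n/3-d$, so $S_d\cup R$ has a perfect matching.

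Now let $H$ consist of all triples with at least two vertices in a set $W$ of size $\sqrt{2\alpha}\,n$, so that $\delta_1(H)>\delta_1(S_d)$. Give weight 1 to the vertices of $W$ and weight $-2$ to the others. Edges of $H$ have nonnegative weight. A matching of $R$ leaves uncovered the set $I$, some $j$ vertices of $Z$, and $j+\alpha N$ pairs. A.a.s.\ $2\alpha N+o(n)$ pairs have weight 2, and the other pairs have weight at most $-1$. So a.a.s.\ every such uncovered set has weight at most
\[
(3\sqrt{2\alpha}-2)|I|+j-(j+\alpha N)+6\alpha N+o(n)=\big(-\alpha+O(\alpha^{3/2})+o(1)\big)n<0,
\]
and $H\cup R$ has no perfect matching. It would be interesting to know whether the space barrier is still the worst case under a vertex degree condition when $R\in\HH_k(n,m)$.

There are two other limitations. We have not evaluated $m^*$ in closed form at every density, and for loose cycles we have not shown that $m^*(n,\lceil\alpha n\rceil)/n$ converges. Also, although we have not optimized the exponent $1/(400k)$, our repair step needs $d$ to be at least a power of $n$. We do not know whether Theorem \ref{thm:main} holds for every $d\to\infty$.

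\end{document}
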